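# A short proof of the Gevrey normal form near a Diophantine Lagrangian torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitev and Popov proved that a Gevrey-$\rho$ Hamiltonian has a Birkhoff normal form with flat remainder near a Diophantine Lagrangian torus. The normalizing map has Gevrey exponent $\rho$ in the angles and $\rho(\tau+1)+1$ in the actions. We give a short proof, in which the small-divisor estimate reduces to one quadratic inequality in a Banach algebra. We obtain the same exponents and better Gevrey constants.

## 1. Results

Let $\mathbb T^n=\mathbb R^n/2\pi\mathbb Z^n$. For multi-indices and for $k\in\mathbb Z^n$, $|\cdot|$ is the sum of the absolute values of the entries. For other vectors it is the maximum norm, and for matrices the corresponding operator norm.

Fix $\rho\ge1$, $\tau>n-1$ and $\omega\in\mathbb R^n$ with
$$|k\cdot\omega|\ge\kappa|k|^{-\tau}\qquad(0\ne k\in\mathbb Z^n).$$
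Without loss of generality $0<\kappa\le1$. Put
$$\nu=\rho(\tau+1),\qquad \mu=\nu+1 .$$
The letter $c$ denotes constants $\ge1$ that depend only on $n,\rho,\tau$ and may change from line to line.

A smooth function $F(\theta,I)$ belongs to $\mathcal G^{\rho,\mu}_{C_1,C_2}$ if, for some $E$ and all $\alpha,\beta$,
$$|\partial_\theta^\beta\partial_I^\alpha F|\le E\,C_1^{|\beta|}C_2^{|\alpha|}\,\beta!^\rho\,\alpha!^\mu .$$
We omit $C_1,C_2$ when their values do not matter. We write $\mathcal G^\rho$ when all variables have exponent $\rho$. On manifolds these classes are defined in charts.

**Theorem 1** (Mitev–Popov [MP, Theorem 1]). *Let $(X,\Omega)$ be a $\mathcal G^\rho$ symplectic manifold of dimension $2n$, and let $H\in\mathcal G^\rho(X,\mathbb R)$ have flow $\Phi^t$. Let $f:\mathbb T^n\to X$ be a $\mathcal G^\rho$ Lagrangian embedding with $\Phi^t(f(\theta))=f(\theta+t\omega)$. Then there are a neighborhood $D'$ of $0\in\mathbb R^n$ and a $\mathcal G^{\rho,\mu}$ symplectic embedding $\chi:\mathbb T^n\times D'\to X$ such that $\chi(\varphi,0)=f(\varphi)$ and*
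$$
\begin{gathered}
H(\chi(\varphi,I))=H^0(I)+R^0(\varphi,I),\qquad H^0\in\mathcal G^\mu,\quad R^0\in\mathcal G^{\rho,\mu},\\
\partial_I^\alpha R^0(\varphi,0)=0\quad\text{for all }\alpha\text{ and }\varphi .
\end{gathered}\tag{1}
$$

We deduce it from a quantitative version.

**Theorem 2.** *Let $H=\omega\cdot r+P(\theta,r)$ be a real Hamiltonian on $\mathbb T^n\times D$, where $D$ is a neighborhood of $0$. Suppose that $P=O(|r|^2)$ and that, for some $L_0,L_1,L_2\ge1$,*
$$|\partial_\theta^\beta\partial_r^\alpha P|\le L_0L_1^{|\beta|}L_2^{|\alpha|-1}\beta!^\rho\alpha!^\rho .\tag{2}$$
*Then there are a cube $D'$ centered at $0$ and a function $g(\theta,I)=O(|I|^2)$ such that*
$$\chi(\theta+\partial_Ig,\,I)=(\theta,\,I+\partial_\theta g)\tag{3}$$
*defines a symplectic embedding $\chi:\mathbb T^n\times D'\to\mathbb T^n\times D$ satisfying (1). Moreover $g$, $\chi-\mathrm{id}$, $H^0$ and $R^0$ belong to $\mathcal G^{\rho,\mu}_{C_1,C_2}$ with*
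$$C_1=cL_1,\qquad C_2=c\,\kappa^{-1}L_0L_1^{\tau+n+1}L_2 .$$

### Previous work

Theorem 2 is proved in [MP, Theorem 2 and Remark 3.1] with weaker constants. For $g$ and $H^0$, the power of $L_1$ in $C_2$ is $\tau+n+4$. For $\chi$ and $R^0$ it is $\tau+n+6$, and $C_1=cL_1^2$. (There, (2) is written with Gamma functions, which changes the $L_i$ only by factors $c$.)

I know of no other proof of Theorem 1, and [BFN] quotes it from [MP]. The closest results are these.

- Morbidelli and Giorgilli [MG] studied normal forms and stability near analytic tori.
- Popov [P] obtained a flat Gevrey normal form for families of KAM tori under a nondegeneracy condition.
- Marco and Sauzin [MS] obtained formal normal forms with Gevrey bounds at periodic frequencies. An unpublished Diophantine analogue by Sauzin is reported in [B2].
- Bounemoura [B1, B2] gave other proofs of exponential stability, using exponentially small remainders rather than a single flat one.
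- Bustamante and de la Llave [BL] gave a simple proof of Gevrey bounds for the related problem of Lindstedt series.

### What is new

The new contributions are the proof and the constants in Theorem 2. We solve the same classical recursion as [MP], but estimate it differently.

In [MP], a Gamma-function bound in two parameters, the degree and the number of derivatives, is carried through the recursion. This requires a sharp Leibniz inequality, Beta-function inequalities, two lemmas on multiple products, a multinomial identity and a three-case analysis.

Here we fix the target degree $N$ first and choose the norms to depend on $N$. Every step then costs the same factor, of order $N^\nu$, and the induction becomes "if $U_{m-1}\le2\varepsilon$, then $U_m\le 2\varepsilon$". None of the estimates just listed is needed: Section 2 below replaces Sections 4–7 of [MP] up to the final summation. The device of dividing a fixed loss of regularity into $N$ equal parts comes from exponential averaging [N, Pö]. We apply it to the Taylor coefficients of one generating function, so no sequence of transformations has to be composed.

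The remaining steps use standard facts about Gevrey functions, which [MP] quotes from the literature. We prove them in the appendix, so that the constants can be checked too. Apart from textbook analysis and geometry, the only result used without proof is Grauert's embedding theorem, in Section 4 when $\rho=1$.

## 2. The formal normal form and its growth

Assume the hypotheses of Theorem 2. Let $\sum_{|\alpha|\ge2}b_\alpha(\theta)r^\alpha$ be the Taylor series of $P$ at $r=0$. We solve
$$\omega\cdot\partial_\theta g+P(\theta,I+\partial_\theta g)=h(I)\tag{4}$$
in formal series $g=\sum_{m\ge2}g_m(\theta,I)$ and $h=\sum_{m\ge2}h_m(I)$, where $g_m,h_m$ are homogeneous polynomials of degree $m$ in $I$.

Put $u_1=I$ and $u_m=\partial_\theta g_m$ for $m\ge2$. Let $B_m$ be the part of degree $m$ of
$$\sum_{|\alpha|\ge2}b_\alpha\,(u_1+u_2+\cdots)^\alpha .$$
Since $|\alpha|\ge2$, it involves only $u_1,\dots,u_{m-1}$. The operator
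$$Tu=\sum_{k\ne0}\frac{i\,\hat u(k)}{k\cdot\omega}\,e^{ik\cdot\theta}$$
preserves real smooth functions and satisfies $\omega\cdot\partial_\theta Tu+u=\langle u\rangle$, where $\langle u\rangle$ is the mean of $u$. Hence (4) is solved by the recursion
$$g_m=TB_m,\qquad h_m=\langle B_m\rangle .$$

For $s\ge0$ define
$$\|u\|_s=\sum_{k\in\mathbb Z^n}|\hat u(k)|\,e^{s\ell(k)},\qquad \ell(k)=\frac16\Big(\frac{|k|}{nL_1}\Big)^{1/\rho}.$$
For vector-valued $u$, take the maximum over the components. These norms increase with $s$. Since $\ell(k+k')\le\ell(k)+\ell(k')$, they satisfy $\|uv\|_s\le\|u\|_s\|v\|_s$.

**Lemma 3.**

(i) $\|b_\alpha\|_2\le cL_0L_1^nL_2^{|\alpha|-1}\alpha!^{\rho-1}$.

(ii) $\sup|\partial^\beta u|\le(cL_1)^{|\beta|}\beta!^\rho\,\|u\|_1$.

(iii) *There is $Q=c\kappa^{-1}L_1^{\tau+1}$ such that, for $s,N\ge1$,*
$$\|\partial_\theta Tu\|_{s-1/N}+L_1\|Tu\|_{s-1/N}\le QN^\nu\|u\|_s .$$

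*Proof.* For $t>0$ we have
$$\inf_{j\ge0}\,j!\,t^{-j}\le2e^{-t/2}.\tag{5}$$
Indeed, if $a$ is the infimum, sum the inequalities $a(t/2)^j/j!\le2^{-j}$ over $j$.

Let $E_\alpha=L_0L_2^{|\alpha|-1}\alpha!^{\rho-1}$. For $k\neq0$, integrate by parts $j$ times in a variable $\theta_i$ with $|k_i|\ge|k|/n$. By (2),
$$|\hat b_\alpha(k)|\le E_\alpha\big(j!\,(6\ell(k))^{-j}\big)^\rho .$$
Then (5) gives $|\hat b_\alpha(k)|\le2^\rho E_\alpha e^{-3\ell(k)}$, which also holds for $k=0$. At most $cL_1^nj^{\rho n}$ lattice points satisfy $\ell(k)\le j$ when $j\ge1$, so $\sum_ke^{-\ell(k)}\le cL_1^n$. This proves (i).

For $q>0$, the inequality $t^pe^{-t}\le p^p$ with $t=\ell(k)/N$ and $p=\rho q$ gives
$$|k|^qe^{-\ell(k)/N}\le(cL_1q^\rho N^\rho)^q .$$
For (ii) with $\beta\ne0$, take $N=1$ and $q=|\beta|$, and use $q^q\le(en)^q\beta!$. The case $\beta=0$ is clear. For (iii), take $q=\tau+1$ and $q=\tau$, and use the Diophantine condition. ∎

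There are at most $n^p$ multi-indices $\alpha$ of length $p$. For $2\le p\le N$ they satisfy $\alpha!\le p!\le2N^{p-2}$. So, for $0\le\varepsilon\le(4nL_2N^{\rho-1})^{-1}$, part (i) gives
$$\sum_{2\le|\alpha|\le N}\|b_\alpha\|_2(2\varepsilon)^{|\alpha|}
\le cL_0L_1^nL_2\,\varepsilon^2\sum_{p\ge2}\big(2nL_2N^{\rho-1}\varepsilon\big)^{p-2}
\le A\varepsilon^2 .\tag{6}$$
Here $A=cL_0L_1^nL_2$, and we take $c\ge4n$. Set
$$K=AQ=c\,\kappa^{-1}L_0L_1^{\tau+n+1}L_2 .$$

**Proposition 4** (main estimate). *Let $N\ge2$ and $\varepsilon=1/(KN^\nu)$. For all $I\in\mathbb C^n$ with $|I|\le\varepsilon$,*
$$L_1\|g_N(\cdot,I)\|_1\le\varepsilon,\qquad|h_N(I)|\le\varepsilon .$$

*Proof.* Fix $I$. Since $K\ge4nL_2$ and $\nu\ge\rho-1$, inequality (6) applies. For $1\le m\le N$ put
$$s_m=2-\frac mN,\qquad U_m=\sum_{j=1}^m\|u_j\|_{s_j}.$$
We show by induction that $U_m\le2\varepsilon$. First, $U_1=|I|\le\varepsilon$.

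Suppose $2\le m\le N$ and $U_{m-1}\le2\varepsilon$. Multiply out
$$\sum_{2\le|\alpha|\le N}b_\alpha(u_1+\dots+u_{m-1})^\alpha .$$
Each term is some $b_\alpha$ times a product of components of the $u_i$. For $j\le m$, $B_j$ is the sum of the terms whose indices $i$ add up to $j$. In such a term every index satisfies $i\le j-1$, so $\|u_i\|_{s_{j-1}}\le\|u_i\|_{s_i}$. The product inequality and (6) therefore give
$$\sum_{j=2}^m\|B_j\|_{s_{j-1}}\le\sum_{2\le|\alpha|\le N}\|b_\alpha\|_2\,U_{m-1}^{|\alpha|}\le A\varepsilon^2.\tag{7}$$
Since $u_j=\partial_\theta TB_j$, Lemma 3(iii) yields
$$U_m\le\varepsilon+QN^\nu A\varepsilon^2=2\varepsilon .$$
This completes the induction.

Now use (7) with $m=N$, noting that $s_N=1$. We get $L_1\|g_N\|_1\le QN^\nu A\varepsilon^2=\varepsilon$ and $|h_N|\le A\varepsilon^2\le\varepsilon$. ∎

Small divisors play no further role.

## 3. Proof of Theorem 2

Say that a smooth map $F(x,y)$, defined on an open subset of a Euclidean space, has *type* $M\ge1$ if
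$$|\partial_x^\beta\partial_y^\alpha F|\le M^{|\alpha|+|\beta|}\beta!^\rho\alpha!^\mu\qquad\text{whenever }|\alpha|+|\beta|\ge1 .$$
Call $F$ *isotropic* if there are no $y$ variables, so that every variable has exponent $\rho$. The first derivatives of a map of type $M$ have type $cM^2$.

We use two standard facts, both proved in the appendix.

**Lemma 5** (Borel). *There are real smooth functions $\psi_m(y)$ on $\mathbb R^n$, $m\ge2$, each equal to $1$ near $0$, with the following property. Let $F_m(x,y)$ be homogeneous polynomials of degree $m$ in $y$, with smooth coefficients, such that for some $M\ge1$*
$$|\partial_x^\beta F_m(x,y)|\le M^{|\beta|}\beta!^\rho\qquad(x\in\mathbb R^n,\ y\in\mathbb C^n,\ |y|\le m^{-\nu}).$$
*Then $\sum\psi_mF_m$ converges uniformly with all derivatives to a bounded function of type $cM$. In particular, its Taylor series at $y=0$ is $\sum F_m$.*

**Lemma 6.** *Let $F,\Phi,v,Y_t$ have type $M$. Each of the following maps has a type depending only on $M,\rho,\mu$ and the dimensions:*

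(a) *$F\circ\Phi$, if $F$ is isotropic;*

(b) *$F\circ S^{-1}$, if $S(x,y)=(x+v(x,y),y)$ on $\mathbb R^n\times V$ and $|\partial_xv|\le\frac12$;*

(c) *the time-one map, where defined, of a smooth time-dependent isotropic vector field $Y_t$.*

We work in the scaled variables $x=L_1\theta$ and $y=KI$, and scale $\varphi$ and $r$ in the same way. By Proposition 4 and Lemma 3(ii), the polynomials
$$KL_1\,g_m(x/L_1,y/K)\qquad\text{and}\qquad K\,h_m(y/K)$$
satisfy the hypothesis of Lemma 5 with $M=c$. From now on let
$$g(\theta,I)=\sum_{m\ge2}\psi_m(KI)\,g_m(\theta,I),\qquad h(I)=\sum_{m\ge2}\psi_m(KI)\,h_m(I).$$
These are real smooth functions on $\mathbb T^n\times\mathbb R^n$ whose Taylor series solve (4). The functions $G(x,y)=KL_1\,g(x/L_1,y/K)$ and $Kh(y/K)$ have type $c$.

*The symplectic map.* Since $G=O(|y|^2)$, we have $|\partial_x\partial_yG|\le c|y|$. Choose a cube $V$ centered at $0$ on which this matrix and its transpose have norm at most $\frac12$. Put
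$$S_1(x,y)=(x+\partial_yG,\,y),\qquad S_2(x,y)=(x,\,y+\partial_xG).$$
Then $S_1$ is a diffeomorphism of $\mathbb R^n\times V$ and $S_2$ is an open embedding. Both commute with the period translations and fix $\{y=0\}$ pointwise. Both pull $\sum dy_i\wedge dx_i$ back to
$$\sum_i dy_i\wedge dx_i+\sum_{i,j}\partial_{y_i}\partial_{x_j}G\;dy_i\wedge dx_j .$$
Hence $S_2\circ S_1^{-1}$ is symplectic. In the original variables it is the embedding $\chi$ of (3), with $D'=V/K$. Shrink $V$ so that $\chi$ takes values in $\mathbb T^n\times D$.

*Regularity.* In the scaled variables, $\chi$ has type $c$ by Lemma 6(b). Since $K\ge L_2$, (2) shows that $P/L_0$ is isotropic of type $1$ in these variables. So $P\circ\chi/L_0$ has type $c$ by Lemma 6(a).

Undoing the scaling, we see that the bounded functions $g$, $h$, $\chi-\mathrm{id}$ and $P\circ\chi$ belong to $\mathcal G^{\rho,\mu}_{cL_1,cK}$. Since $H-P$ is linear, so do
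$$H^0=\omega\cdot I+h(I),\qquad R^0=H\circ\chi-H^0 .$$

*Flatness.* By (3),
$$R^0(\theta+\partial_Ig,\,I)=\omega\cdot\partial_\theta g+P(\theta,I+\partial_\theta g)-h(I).$$
By (4), the right side vanishes to infinite order on $\{I=0\}$. The diffeomorphism $(\theta,I)\mapsto(\theta+\partial_Ig,I)$ fixes that set, so $R^0$ also vanishes to infinite order there. This proves Theorem 2. ∎

**The exponential estimate.** The bound that gives effective stability follows as in [MP]. Taylor's formula and flatness give, for some $E$ and every $m\ge0$,
$$|\partial_\varphi^\beta\partial_I^\alpha R^0|\le E\,C_1^{|\beta|}(cC_2)^{|\alpha|}\beta!^\rho\alpha!^\mu\cdot m!^\nu(cC_2|I|)^m .$$
By (5), the factor $m!^\nu(cC_2|I|)^m$ may be replaced by $2^\nu\exp\big(-(cC_2|I|)^{-1/\nu}\big)$, with a larger $c$.

## 4. Proof of Theorem 1

It remains to introduce $\mathcal G^\rho$ symplectic coordinates near $\Lambda=f(\mathbb T^n)$. We follow the usual proof of Weinstein's theorem [W] by Moser's deformation argument.

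Choose a $\mathcal G^\rho$ Riemannian metric near $\Lambda$. For $\rho>1$, use a partition of unity. For $\rho=1$, use Grauert's theorem [G]: every second-countable real-analytic manifold embeds analytically in a Euclidean space.

Since $\Lambda$ is Lagrangian, there are unique normal vectors $v_i(\theta)$ at $f(\theta)$ with $\Omega(v_i,\partial_jf)=\delta_{ij}$. For small $r$, the map
$$\Psi(\theta,r)=\exp_{f(\theta)}\Big(\sum_i r_iv_i(\theta)\Big)$$
is an open embedding. Put
$$\Omega_0=\sum_i dr_i\wedge d\theta_i,\qquad\sigma=\Psi^*\Omega-\Omega_0 .$$
At $r=0$, the closed form $\sigma$ contains only terms $dr_i\wedge dr_j$. Hence $\Omega_t=\Omega_0+t\sigma$ is nondegenerate near $r=0$ for $0\le t\le1$. With $m_s(\theta,r)=(\theta,sr)$ we also have $m_0^*\sigma=0$. Therefore the form
$$\lambda=\int_0^1s^{-1}m_s^*(\iota_{r\cdot\partial_r}\sigma)\,ds$$
satisfies $d\lambda=\sigma$. It vanishes at $r=0$.

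Define $Y_t$ by $\iota_{Y_t}\Omega_t=-\lambda$. Its flow $\phi_t$ fixes $\{r=0\}$ pointwise, so it exists up to time $1$ near that set. It satisfies $\frac d{dt}\phi_t^*\Omega_t=0$. Thus $\chi_0=\Psi\circ\phi_1$ is symplectic and $\chi_0(\theta,0)=f(\theta)$.

Every operation used preserves $\mathcal G^\rho$. Products and matrix inverses are compositions with analytic maps, so Lemma 6(a) covers them. Lemma 6(c) covers $\exp$ and $\phi_1$. In $\lambda$, the factor $s^{-1}$ cancels and the integrand is $\mathcal G^\rho$ uniformly in $s$.

On $\{r=0\}$, Hamilton's equations for $H\circ\chi_0$ read $\dot\theta=\omega$, $\dot r=0$. Hence
$$H\circ\chi_0=\text{const}+\omega\cdot r+P(\theta,r),\qquad P=O(|r|^2).$$
By compactness, (2) holds on a smaller neighborhood of this torus. Let $\chi$ be given by Theorem 2, and add the constant to $H^0$. The map $\chi_0\circ\chi$ is $\mathcal G^{\rho,\mu}$ by Lemma 6(a), and it has all the required properties. ∎

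## Appendix: the two standard lemmas

These facts are not new. See [Pe] for Borel's theorem, [K] for inverses and flows, and [P] for anisotropic versions. The cutoffs below are the classical ones of [H, §1.3].

### Proof of Lemma 5

Fix $m$ and put
$$\delta=e^{-\mu}/8,\qquad t=\delta m^{-\nu},\qquad a_j=\delta(m+j)^{-\mu}\quad(j\ge1).$$
Then $\sum_j a_j\le t$, because $\nu\ge1$.

Let $\psi_m$ be the indicator function of $\{|y|\le2t\}$ convolved with the uniform probability measures on all the cubes $\{|y|\le a_j\}$. It equals $1$ for $|y|<t$ and $0$ for $|y|>3t$. A partial derivative of the $j$-th measure has total variation $1/a_j$. Letting each derivative fall on a different factor, we get
$$|\partial^\gamma\psi_m|\le(a_1\cdots a_{|\gamma|})^{-1}\le\big((m+|\gamma|)^\mu/\delta\big)^{|\gamma|}.$$

Write $W=M^{|\beta|}\beta!^\rho$. By homogeneity, $|\partial_x^\beta F_m|\le(4\delta)^mW$ for complex $|y|\le4t$. For $|y|\le3t$, Cauchy's inequality gives
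$$|\partial_y^\gamma\partial_x^\beta F_m|\le(4\delta)^mW\,(m^\mu/\delta)^{|\gamma|},$$
because $\gamma!\le m^{|\gamma|}$ if $|\gamma|\le m$ and the derivative vanishes otherwise.

Let $p=|\alpha|$. By Leibniz's rule and the bounds $(m+p)^p\le e^{m+p}p!$ and $p!\le n^p\alpha!$,
$$|\partial_y^\alpha\partial_x^\beta(\psi_mF_m)|\le(4\delta)^mW\,(2/\delta)^p(m+p)^{\mu p}\le2^{-m}W\,c^p\alpha!^\mu .$$
Sum over $m$. ∎

### Proof of Lemma 6

We again fix the order $N\ge1$ first. Let $J_zF(\zeta)$ be the Taylor polynomial of degree $N$ of $F(z+\zeta)-F(z)$. Consider the complex polydisc
$$\Delta=\{\zeta=(\xi,\eta):\ |\xi|\le N^{1-\rho},\ |\eta|\le N^{1-\mu}\}.$$
Below, $C\ge1$ and $\delta,\delta'\in(0,1]$ depend only on $M,\rho,\mu$ and the dimensions, and not on $z$ or $N$. We make two observations.

**(A)** *If $F$ has type $M$, the first and second derivatives of $J_zF$ are bounded by $C$ on $\delta\Delta$, and $|J_zF(\zeta)|\le C|\zeta|$ there.*

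Indeed, the coefficient of $\xi^\beta\eta^\alpha$ in such a derivative vanishes unless $|\alpha|+|\beta|\le N$. In that case it is at most
$$C^{1+|\alpha|+|\beta|}\beta!^{\rho-1}\alpha!^{\mu-1}\le C\,(CN^{\rho-1})^{|\beta|}(CN^{\mu-1})^{|\alpha|}.$$
Sum the geometric series with $\delta=1/(2C)$, then enlarge $C$.

**(B)** *Suppose that, for all $z$ and $N$, $J_zF$ agrees to order $N$ at $0$ with a map that is holomorphic and bounded by $C$ inside $\delta\Delta$. Then $F$ has a type depending only on $C,\delta,\rho,\mu$ and the dimensions.*

Indeed, Cauchy's inequality with $N=|\alpha|+|\beta|$ gives
$$|\partial_x^\beta\partial_y^\alpha F(z)|\le C\delta^{-N}\beta!\,\alpha!\,N^{(\rho-1)|\beta|}N^{(\mu-1)|\alpha|},$$
and $N^{|\gamma|}\le e^{dN}\gamma!$ for $\gamma\in\mathbb N^d$.

The Taylor polynomial of degree $N$ of a composite or an inverse depends only on those of the given maps. So it suffices to perform each operation on the Taylor polynomials and apply (B).

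(a) By (A) and $\mu\ge\rho$, the polynomial $J_z\Phi$ maps $(\delta/C)\Delta$ into the polydisc of radius $\delta N^{1-\rho}$. Since $F$ is isotropic, $J_{\Phi(z)}F$ is bounded by $C$ there. Apply (B) to their composite.

(b) Let $w=J_zv$. By (A), after decreasing $\delta$ we have $|\partial_\xi w|\le\frac34$ on $\delta\Delta$. Put $\delta'=\delta/(4+4C)$. For $(\xi',\eta)\in\delta'\Delta$, the map $\xi\mapsto\xi'-w(\xi,\eta)$ is a contraction of $\{|\xi|\le\delta N^{1-\rho}\}$ into itself, because
$$|\xi'-w(\xi,\eta)|\le|\xi'|+C|\eta|+\tfrac34|\xi|\le\delta N^{1-\rho}.$$
Its fixed point is a uniform limit of holomorphic functions of $(\xi',\eta)$. Thus $J_zS$ has a holomorphic inverse $\Sigma:\delta'\Delta\to\delta\Delta$ with $\Sigma(0)=0$. Apply (B) at the point $S(z)$, using $J_zF\circ\Sigma$.

(c) Along an orbit $z(t)$, consider the equation $\dot\zeta=J_{z(t)}Y_t(\zeta)$. Its variational equations at $\zeta=0$ agree up to order $N$ with those of $Y_t$ along $z(t)$. Hence the two time-one maps have the same derivatives of orders $1,\dots,N$, at $0$ and at $z(0)$ respectively. By (A), $|\dot\zeta|\le C|\zeta|$ on $\delta\Delta$. So the time-one map of the polynomial equation sends $e^{-C}\delta\Delta$ holomorphically into $\delta\Delta$. Apply (B). ∎
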